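# The geometric Jacquet functor for arbitrary holonomic modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emerton, Nadler and Vilonen identified the Jacquet module of a Harish-Chandra module with nearby cycles on the flag variety. We compute these nearby cycles whenever they are defined, in particular for every holonomic module, every cocharacter and every twist. The answer is an exact algebraic functor $\mathsf S$, and the Jacquet module is its largest $\mathfrak n$-locally nilpotent quotient. This yields a necessary and sufficient condition for the Emerton–Nadler–Vilonen formula. We also construct $\mathsf S$ on holonomic modules over quantized symplectic singularities, and prove Casselman's nonvanishing theorem for quantizations with finitely many symplectic leaves.

## 1. Introduction

### 1.1. Known results

Let $G$ be a connected complex reductive group with flag variety $X$. Let $\mathcal D=\mathcal D_\lambda$ be the sheaf of twisted differential operators, and put $U=\Gamma(X,\mathcal D)$ and $\Delta=\mathcal D\otimes_U-$. For dominant $\lambda$ we have $\Gamma\Delta=\mathrm{id}$ [BB]. We identify $\mathfrak g^*$ with $\mathfrak g$ and write $\mathrm{AV}$ for the associated variety.

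Fix a cocharacter $\nu:\mathbb G_m\to G$ and put $h=d\nu(t\partial_t)$. Decompose $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak l\oplus\mathfrak n$ into the negative, zero and positive eigenspaces of $\operatorname{ad}h$. Put $\mathfrak p=\mathfrak l+\mathfrak n$ and $\bar{\mathfrak p}=\mathfrak l+\bar{\mathfrak n}$. As in [ENV, Prop. 2.4], the Jacquet module of a $U$-module $M$ is
$$J(M)=\text{the $h$-finite vectors in }\varprojlim M/\bar{\mathfrak n}^kM .$$

Let $a(t,x)=\nu(t)x$, and let $j:\mathbb G_m\times X\to\mathbb A^1\times X$ be the inclusion. Call a coherent $\mathcal D$-module $\mathcal M$ *specializable* if $j_*a^*\mathcal M$ has a Kashiwara–Malgrange filtration along $t=0$. Every holonomic module, regular or not, is specializable [Kas, MM]. The geometric Jacquet functor is
$$\Psi(\mathcal M)=\bigoplus_{\beta\in\Sigma}\operatorname{Gr}_V^\beta(j_*a^*\mathcal M),$$
where $\Sigma$ is a set of representatives of $\mathbb C/\mathbb Z$.

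The main theorem of [ENV] states that
$$\Delta J(M)\cong\Psi(\Delta M),\qquad \Gamma\Psi(\mathcal M)\cong J(\Gamma\mathcal M).\tag{1.1}$$
It assumes that $\lambda$ is dominant, that the modules are Harish-Chandra modules for a real form, and that $\mathfrak n$ is the Iwasawa nilradical. A remark there allows larger nilpotent subalgebras.

The main later results are these.

- Abe and Mieda [AM] treated all real parabolics, using the De Concini–Procesi compactification.
- Chen and Yom Din [CY] expressed $\Psi$ on $K$-equivariant sheaves, and in a more general Matsuki setting, through averaging functors.
- Chen, Gaitsgory and Yom Din [CGY] expressed the derived functor of $J$ through averaging functors on all modules. They proved the dual formula for modules finitely generated over the nilradical. Their arguments do not use nearby cycles.
- Ginzburg [Gi2] defined algebraic Jacquet functors for algebras with a triangular structure.

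To my knowledge, the comparison of $J$ with $\Psi$ was known only for Harish-Chandra modules and their partial Jacquet modules, with $\nu$ adapted to the real form. It is false in general. For a simple infinite-dimensional lowest weight module $M$ of $\mathfrak{sl}_2$, we have $J(M)=0$ and $\Psi(\Delta M)=\Delta M$.

### 1.2. The comparison theorem

Let $A$ be a left and right Noetherian $\mathbb C$-algebra with an element $h$ such that
$$A=\bigoplus_{j\in\mathbb Z}A_j,\qquad A_j=\{x:[h,x]=jx\}.$$
We call $j$ the *weight*. Put $V_kA=\bigoplus_{j\le k}A_j$, and form the Novikov completion
$$\widehat A=\prod_{j\le0}A_j\ \oplus\ \bigoplus_{j>0}A_j .$$

A *good filtration* on a finitely generated module $M$ is one of the form $V_kM=\sum_i(V_{k-k_i}A)m_i$, for finitely many generators $m_i$. Call $M$ *specializable* if, for some good filtration and some polynomial $b\neq0$,
$$b(h-k)\,V_kM\subset V_{k-1}M\quad\text{for all }k.\tag{1.2}$$
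For such $M$ define
$$\mathsf S(M)=\text{the $h$-finite vectors in }\widehat A\otimes_AM .$$
In Theorems A and B we take $A=U$, and $\nu$ is any cocharacter.

**Theorem A.** *Let $\lambda$ be arbitrary.*

1. *If $\mathcal M$ is specializable, for example holonomic, then each $H^i(X,\mathcal M)$ is specializable, and naturally*
$$H^i(X,\Psi\mathcal M)\cong\mathsf S\,H^i(X,\mathcal M).$$
2. *If $M$ is a specializable $U$-module, then each $\mathrm{Tor}^U_i(\mathcal D,M)$ is specializable, and naturally*
$$\Psi\,\mathrm{Tor}_i^U(\mathcal D,M)\cong\mathrm{Tor}_i^U(\mathcal D,\mathsf SM).$$

**Theorem B.** *Let $\lambda$ be dominant and let $M$ be a finitely generated $U$-module.*

1. *If $M$ is specializable, then $J(M)$ is the largest quotient of $\mathsf SM$ on which $\mathfrak n$ acts locally nilpotently. Moreover $H_*(\bar{\mathfrak n},M)\cong H_*(\bar{\mathfrak n},\mathsf SM)$ as $\mathfrak l$-modules.*
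2. *The following are equivalent:*
   - *(a) $\Psi(\Delta M)$ is defined and is isomorphic to $\Delta J(M)$;*
   - *(b) $M$ is specializable and $\mathsf SM\to J(M)$ is an isomorphism;*
   - *(c) $M$ is finitely generated over $V_0U$.*
3. *These conditions hold if $\mathrm{AV}(M)\cap\bar{\mathfrak n}\subset\{0\}$. The converse is true when $\Delta M$ is regular holonomic.*

**Corollary.** *Let $\lambda$ be dominant, $\mathcal M$ holonomic, and $M=\Gamma\mathcal M$. Both formulas (1.1) hold in each of the following cases.*

1. *Some Lie subalgebra $\mathfrak k$ with $\mathfrak k+\bar{\mathfrak p}=\mathfrak g$ acts locally finitely on $M$.*
2. *The cocharacter $\nu$ is replaced by $g\nu g^{-1}$, for $g$ in a dense open subset of $G$ depending on $\mathcal M$ and $\nu$.*

Case 1 contains the theorem of [ENV]. It also covers all spherical subgroups, and Whittaker modules, whose localizations are irregular. Case 2 assumes no equivariance.

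### 1.3. Other quantizations

By a *quantization* we mean an algebra with an exhaustive filtration $\mathbb C=F_0A\subset F_1A\subset\cdots$ such that $R=\operatorname{gr}^FA$ is finitely generated and $[F_i,F_j]\subset F_{i+j-d}$ for a fixed $d\geq1$. Then $Y=(\operatorname{Spec}R)_{\rm red}$ is a Poisson cone, with vertex $o$.

Suppose that $h\in F_dA$ and that $\operatorname{ad}h$ is diagonalizable with integer eigenvalues. The weight grading defines an action $\nu$ of $\mathbb G_m$ on $Y$, with $f(\nu(t)^{-1}y)=t^jf(y)$ for $f$ of weight $j$. Put
$$Y^-=\{y:\lim_{t\to0}\nu(t)^{-1}y=o\}.$$
For $A=U$, the variety $Y$ is the nilpotent cone and $Y^-=\bar{\mathfrak n}$. We write $\mathrm{AC}$ for the top-dimensional associated cycle.

**Theorem C.** *Suppose $Y$ has finitely many symplectic leaves. Let $M\ne0$ be finitely generated with $\mathrm{AV}(M)\cap Y^-=\{o\}$. Then $M$ is specializable, the weights of $\mathsf SM$ have real parts bounded above, and*
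$$\mathrm{AV}(\mathsf SM)=\lim_{t\to0}\nu(t)^{-1}\mathrm{AV}(M),\qquad \mathrm{AC}(\mathsf SM)=\lim_{t\to0}\nu(t)^{-1}\mathrm{AC}(M).$$
*Moreover $\operatorname{Ann}\mathsf SM=\operatorname{Ann}M$ and $M\neq\sum_{j<0}A_jM$.*

For Harish-Chandra modules of real groups, the last assertion is Casselman's theorem, and the limit formula comes from [ENV] and [Gi1]; see [GS]. Theorem C assumes neither holonomicity nor regularity. It applies, for example, whenever $\mathrm{AV}(M)$ is fixed pointwise by an involution of the cone $Y$ that inverts $\nu$.

Following Losev [Lo], call $M$ *holonomic* if $\mathrm{AV}(M)$ meets every leaf in an isotropic subvariety.

**Theorem D.** *If $Y$ has symplectic singularities, then every holonomic $A$-module is specializable. The functor $\mathsf S$ is an exact functor from holonomic modules to $h$-locally finite holonomic modules.*

For the Weyl algebra, this existence of $b$-functions is classical [SST].

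The chart computation in §3 follows [ENV, §4]. The interpolation of filtrations in §5 comes from the theory of slopes [La] and of Gröbner deformations [SST].

## 2. The functor $\mathsf S$

Let $(A,h)$ be as in §1.2. Sending $x\in A_j$ to $xt^j$ identifies $A[t]$ with the Rees ring $\bigoplus V_kA\,t^k$, which is therefore Noetherian. An exhaustive filtration is good exactly when its Rees module is finitely generated. So good filtrations induce good filtrations on submodules and quotients. Any two good filtrations satisfy
$$V_{k-c}\subset V'_k\subset V_{k+c}\quad\text{for some $c$ and all $k$.}\tag{2.1}$$

It follows that $M\mapsto\widehat M=\varprojlim M/V_kM$ is an exact functor on finitely generated modules. A finite presentation gives $\widehat M=\widehat A\otimes_AM$. The same holds for right modules, so $\widehat A$ is flat over $A$ on both sides. Also $V_k\widehat M=\sum(V_{k-k_i}\widehat A)m_i$, so any $\widehat A$-linear map between such completions shifts filtrations by a bounded amount.

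The operator $\theta=h-\deg$ is an endomorphism of every graded $A$-module. Condition (1.2) says that $b(\theta)$ kills $\operatorname{gr}^VM=\operatorname{gr}^V\widehat M$. If (2.1) holds and $b(z)$ works for $V$, then $\prod_{|i|\le c}b(z-i)$ works for $V'$. Thus **specializability depends only on the $\widehat A$-module $\widehat M$.** Specializable modules form a Serre subcategory.

A *weight module* is a finitely generated module on which $h$ acts locally finitely. A subscript $\alpha\in\mathbb C$ denotes a generalized eigenspace of $h$.

**Lemma 2.1.** *Let $M$ be specializable.*

1. *For each $\alpha$ and $k\ll0\ll l$, we have $(\mathsf SM)_\alpha=(M/V_kM)_\alpha=(V_lM/V_kM)_\alpha$. The functor $\mathsf S$ is exact.*
2. *$\mathsf SM$ has a finite filtration by submodules whose associated graded module is $\operatorname{gr}^VM$. In particular, $\mathsf SM$ is a weight module.*
3. *The natural map $\widehat A\otimes_A\mathsf SM\to\widehat M$ is an isomorphism.*
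4. *Every weight module $W$ is specializable, and $\mathsf SW=W$.*

*Proof.* (1) The operator $h$ is locally finite on $M/V_kM$. The operator $h-\alpha$ is invertible on $\operatorname{gr}^V_iM$ unless $b(\alpha-i)=0$. So the spaces $(M/V_kM)_\alpha$ stabilize as $k\to-\infty$, and they are killed by $(h-\alpha)^{\deg b}$. This gives the formula. Exactness follows by using induced filtrations.

(2) Put $S=\mathsf SM$ and $V_kS=S\cap V_k\widehat M$. By (1), $S/V_kS=M/V_kM$, and the filtration on each $S_\alpha$ is finite. The subspaces
$$W^n=\bigoplus_{\beta\in\Sigma,\ k\in\mathbb Z}V_{k+n}S_{\beta+k}$$
are submodules. The quotient $W^n/W^{n-1}$ is the sum of the generalized eigenspaces of $\theta$ on $\operatorname{gr}^VM$ with eigenvalues in $\Sigma-n$. Only finitely many of these quotients are nonzero, which proves (2).

(3) Choose finitely many generalized eigenvectors $s_i\in V_{k_i}S$ whose symbols generate $\operatorname{gr}^VS$. Put $V'_k=\sum(V_{k-k_i}A)s_i$. Then $V_kS=V'_k+V_lS$ for all $l\le k$. Since $V_lS_\alpha=0$ for $l\ll0$, taking $\alpha$-components gives $V_kS=V_k'$. So the filtration on $S$ is good, and $\widehat S=\widehat M$.

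(4) Choose generators that are generalized eigenvectors, and a polynomial $b\ne0$ such that $b(h)$ kills them. Take all $k_i=0$. Then (1.2) holds, because $b(h-k)x=xb(h)$ for $x\in A_k$. Also $V_kW_\alpha=0$ for $k\ll0$, so (1) gives $\mathsf SW=W$. ∎

**Lemma 2.2.** *Let $(A,h)\to(B,h)$ be a homomorphism of such pairs, and let $M$ be a specializable $A$-module. Then $\mathrm{Tor}_i^A(B,M)$ is specializable, and*
$$\mathsf S\,\mathrm{Tor}_i^A(B,M)\cong\mathrm{Tor}_i^A(B,\mathsf SM),$$
*naturally in $M$ and $B$.*

*Proof.* Put $W=\mathsf SM$. Both Tor modules are finitely generated over $B$. Flatness and Lemma 2.1(3) give
$$\widehat B\otimes_B\mathrm{Tor}_i^A(B,M)=\mathrm{Tor}_i^{\widehat A}(\widehat B,\widehat M)=\widehat B\otimes_B\mathrm{Tor}_i^A(B,W).$$
By Lemma 2.1(4), it remains to show that $\mathrm{Tor}_i^A(B,W)$ is a weight module.

Grade $W$ by placing $W_{\beta+k}$ in degree $k$, for $\beta\in\Sigma$. A nonzero polynomial in $\theta$ kills $W$. Take a graded free resolution $P\to W$. The endomorphism $\theta$ of $P$ lifts that of $W$, and on $B\otimes_AP$ we have $1\otimes\theta=h-\deg$. So the same polynomial in $h-\deg$ kills $\mathrm{Tor}_i^A(B,W)$. ∎

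**Lemma 2.3.** *Let $Q$ be a finitely generated graded right $A$-module whose degrees are bounded below. Then $Q=Q\otimes_A\widehat A$. Consequently, for specializable $M$,*
$$Q\otimes_AM\xrightarrow{\ \sim\ }Q\otimes_A\widehat M\xleftarrow{\ \sim\ }Q\otimes_A\mathsf SM .$$

*Proof.* The filtration of $Q$ by degree is good, and $V_kQ=0$ for $k\ll0$. So $Q$ is complete. Now apply Lemma 2.1(3). ∎

**Lemma 2.4.** *Suppose $c(h)\in\sum_{j>0}AA_j$ for some polynomial $c\ne0$. A finitely generated module $M$ is finitely generated over $V_0A$ if and only if it is specializable and the weights of $\mathsf SM$ have real parts bounded above.*

*Proof.* Each $V_kM$ is a component of a Noetherian graded module over the Rees ring, so it is finitely generated over $V_0A$. Hence $M$ is finitely generated over $V_0A$ exactly when $N=\operatorname{gr}^VM$ has degrees bounded above. For specializable $M$, this is equivalent to the stated bound on weights, by (1.2) and Lemma 2.1(2).

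Suppose now that $N$ has degrees bounded above. Let $N'$ be its $\mathbb C[\theta]$-torsion submodule, which is graded. A vector of top degree in $N/N'$ is killed by $c(h)$, so it is torsion. Therefore $N=N'$. Since $N$ is finitely generated, $M$ is specializable. ∎

## 3. Proof of Theorem A

We use the following standard description of nearby cycles [Kas, MM]. Put $\widetilde{\mathcal M}=j_*a^*\mathcal M$. A *lattice* is a coherent $\mathcal D[t]\langle t\partial_t\rangle$-submodule $\mathcal R$ with $\mathcal R[t^{-1}]=\widetilde{\mathcal M}$. The Kashiwara–Malgrange filtration exists exactly when a nonzero polynomial in $t\partial_t$ kills $\mathcal R/t\mathcal R$, for one lattice or equivalently for all. This condition is local on $X$. When it holds, $\operatorname{Gr}^\beta_V\widetilde{\mathcal M}$ is canonically the generalized $\beta$-eigenspace of $t\partial_t$ on $t^{-n}\mathcal R/t^n\mathcal R$, for $n\gg0$.

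A *chart* is a $\nu(\mathbb G_m)$-stable affine open subset $\Omega\subset X$. For a maximal torus containing $\nu(\mathbb G_m)$, the Weyl translates of the big cell are charts covering $X$. Finite intersections of charts are charts. Each pair $(\mathcal D(\Omega),h)$ satisfies the assumptions of §2.

**Proposition 3.1.** *A coherent module $\mathcal M$ is specializable if and only if $\mathcal M(\Omega)$ is specializable for every chart $\Omega$. In that case $(\Psi\mathcal M)(\Omega)=\mathsf S(\mathcal M(\Omega))$, compatibly with restriction to smaller charts.*

*Proof.* Put $M=\mathcal M(\Omega)$. We let $G$ act on functions by $(gf)(x)=f(g^{-1}x)$. The sections of $\widetilde{\mathcal M}$ over $\mathbb A^1\times\Omega$ are then $M[t,t^{-1}]$, with the actions
$$x\cdot(t^km)=t^{k+j}xm\quad(x\in\mathcal D(\Omega)_j),\qquad t\partial_t\cdot(t^km)=t^k(k-h)m .$$

For any good filtration on $M$, the Rees module $\mathcal R=\bigoplus t^kV_kM$ is therefore a lattice. On $\mathcal R/t\mathcal R=\operatorname{gr}^VM$, the operator $t\partial_t$ acts as $-\theta$. This proves the first assertion.

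For $n\gg0$, Lemma 2.1(1) identifies the generalized $\beta$-eigenspace on $t^{-n}\mathcal R/t^n\mathcal R$ with
$$\bigoplus_k(V_{k+n}M/V_{k-n}M)_{k-\beta}=\bigoplus_k(\mathsf SM)_{k-\beta}.$$
The required size of $n$ depends only on $\beta$ and the roots of $b$. Summing over $\beta\in\Sigma$ gives $\mathsf SM$ with its $\mathcal D(\Omega)$-action. These identifications commute with restriction. ∎

Theorem A(2) follows by applying Lemma 2.2 to the maps $U\to\mathcal D(\Omega)$ and gluing.

*Proof of Theorem A(1).* Choose a surjection $\mathcal P=\mathcal D\otimes_{\mathcal O}\mathcal E\to\mathcal M$, where $\mathcal E$ is a finite sum of negative powers of an ample equivariant line bundle. On each chart, $\mathcal P(\Omega)$ is a finitely generated graded module. Its filtration by degree induces a good filtration on $\mathcal M(\Omega)$, compatible with restriction.

Equivariance of $\mathcal P$ gives a map $\mathcal P[t]\to\widetilde{\mathcal M}$ of quasi-coherent $\mathcal D[t]$-modules on $X$. It sends a section of weight $j$ to $t^j$ times its image in $\mathcal M$. The image $\mathcal R$ of this map is coherent, and $\mathcal R(\Omega)=\bigoplus t^kV_k\mathcal M(\Omega)$.

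Let $C$ be the Čech complex of $\mathcal M$ for a finite cover by charts, and put $H^i=H^i(C)$. Then
$$H^i(X,\mathcal R)=\bigoplus_kt^kH^i(V_kC).$$
This module is finitely generated over $U[t]$. Indeed, a good filtration of $\mathcal R$ by order of differential operators has associated graded sheaf coherent on $T^*X\times\mathbb A^1$, and this variety is proper over $\mathfrak g\times\mathbb A^1$. Finite generation has two consequences.

- The images $V_kH^i$ of $H^i(V_kC)$ form a good filtration on $H^i$.
- The $t$-torsion is killed by some $t^r$. So the spaces $T^i_k=\ker(H^i(V_kC)\to H^i)$ have zero transition maps $T^i_{k-r}\to T^i_k$.

The module $\operatorname{gr}^VH^i$ is a subquotient of $H^i(\operatorname{gr}^VC)$. By Proposition 3.1, it is killed by a nonzero polynomial in $\theta$. So $H^i$ is specializable.

Now consider the exact sequences of $h$-locally finite spaces
$$0\to H^i/V_kH^i\to H^i(C/V_kC)\to T_k^{i+1}\to0 .$$
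Take generalized $\alpha$-eigenspaces and pass to the inverse limit as $k\to-\infty$. The first term gives $(\mathsf SH^i)_\alpha$, and the last gives zero. By Lemma 2.1(1) and Proposition 3.1, the complex $(C/V_kC)_\alpha$ stabilizes to the $\alpha$-part of the Čech complex of $\Psi\mathcal M$. Hence
$$(\mathsf SH^i)_\alpha\cong H^i(X,\Psi\mathcal M)_\alpha .$$
All the maps commute with $U_j$, which shifts $k$ and $\alpha$ by $j$. By (2.1), the result is independent of the filtration and natural in $\mathcal M$. ∎

## 4. Proof of Theorem B and the Corollary

We first recall the Casselman–Osborne argument [CO]. For $z\in Z(\mathfrak g)$, the Harish-Chandra projection $\gamma(z)\in Z(\mathfrak l)$ satisfies $z-\gamma(z)\in\bar{\mathfrak n}U(\mathfrak g)\mathfrak n$. The algebra $Z(\mathfrak l)$ contains $h$ and is finite over $\gamma(Z(\mathfrak g))$. So there is a polynomial $c\neq0$ with
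$$c(h)\in\bar{\mathfrak n}\,U\,\mathfrak n.\tag{4.1}$$
Also, by the PBW theorem, $\mathfrak n$ acts locally nilpotently on a weight module exactly when its weights have real parts bounded above.

**Proof of (1).** By PBW, the right module $U/\bar{\mathfrak n}^kU$ has degrees bounded below. By Lemma 2.3, the $U$-linear maps $M\to\widehat M\leftarrow\mathsf SM$ induce isomorphisms of $\bar{\mathfrak n}$-adic completions. So $J(M)=J(W)$, where $W=\mathsf SM$.

Let $r$ be an upper bound for the real parts of the roots of $c$. The space $\bar{\mathfrak n}^kW/\bar{\mathfrak n}^{k+1}W$ is a quotient of $\bar{\mathfrak n}^{\otimes k}\otimes W/\bar{\mathfrak n}W$. By (4.1), it is killed by a polynomial in $h$ whose roots have real part at most $r-k$. Hence
$$J(W)_\alpha=(W/\bar{\mathfrak n}^kW)_\alpha\quad\text{for }k\gg0.$$
Thus $W\to J(W)$ is surjective, and the weights of $J(W)$ are bounded above.

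If $W'$ is any quotient of $W$ with weights bounded above, then $(\bar{\mathfrak n}^kW')_\alpha=0$ for $k\gg0$. So $W'=J(W')$, and $W\to W'$ factors through $J(W)$. This proves the first assertion.

For homology, let $K=\Lambda^\bullet\bar{\mathfrak n}\otimes U$ be the Chevalley–Eilenberg complex. It consists of finitely generated free graded right $U$-modules. The Lie derivative action of $\bar{\mathfrak n}$ on $K$ is null-homotopic. So on $H_*(K)$, right multiplication by $\bar{\mathfrak n}$ agrees up to sign with the adjoint action, which is locally nilpotent. By PBW, $H_*(K)$ has degrees bounded below.

Lemma 2.3 and flatness now show that $K\to K\otimes_U\widehat U$ is a quasi-isomorphism of bounded complexes of flat right $U$-modules. Tensoring it with $M$ and with $\mathsf SM$ gives
$$H_*(\bar{\mathfrak n},M)\cong H_*(\bar{\mathfrak n},\widehat M)\cong H_*(\bar{\mathfrak n},\mathsf SM).$$

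**Proof of (2).** Conditions (b) and (c) are equivalent by (1), (4.1) and Lemma 2.4. Theorem A(2) shows that (b) implies (a).

Assume (a). By Theorem A(1), the module $M=\Gamma\Delta M$ is specializable, and
$$\mathsf SM\cong\Gamma\Psi\Delta M\cong\Gamma\Delta J(M)=J(M).$$
So $\mathfrak n$ acts locally nilpotently on $\mathsf SM$, and (1) gives (b).

**Proof of (3).** We have $\bar{\mathfrak n}=\bar{\mathfrak p}^\perp$. If $\mathrm{AV}(M)\cap\bar{\mathfrak n}\subset\{0\}$, the graded Nakayama lemma shows that $M$ is finitely generated over $U(\bar{\mathfrak p})$. This gives (c).

For the converse, let $\mu:T^*X\to\mathfrak g$ be the moment map, and write $\mathrm{SS}$ for the characteristic variety. The standard inclusions $\mathrm{SS}(\Delta M)\subset\mu^{-1}\mathrm{AV}(M)$ and $\mathrm{AV}(\Gamma\mathcal M)\subset\mu(\mathrm{SS}\,\mathcal M)$ give $\mathrm{AV}(M)=\mu(\mathrm{SS}\,\Delta M)$.

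Ginzburg [Gi1, §5] proved that the characteristic variety of the nearby cycles of a regular holonomic module is the limit of the characteristic varieties of its restrictions to nearby fibres. For regular holonomic $\Delta M$, this reads (see also [GS])
$$\mathrm{SS}(\Psi\Delta M)=\lim_{t\to0}\nu(t)^{-1}\mathrm{SS}(\Delta M).$$

Suppose (a) holds and $0\neq x\in\mathrm{AV}(M)\cap\bar{\mathfrak n}$. Write $x=\mu(\xi)$ with $\xi\in\mathrm{SS}(\Delta M)$. Let $x_j$ be the nonzero component of $x$ of largest weight, so that $j<0$. Then $t^j\operatorname{Ad}\nu(t)^{-1}x\to x_j$ as $t\to0$.

Since $\mu$ is proper and characteristic varieties are conic, $t^j\nu(t)^{-1}\xi$ has a limit in $\mathrm{SS}(\Psi\Delta M)=\mathrm{SS}(\Delta JM)$. Hence $x_j\in\mathrm{AV}(JM)\subset\mathfrak n^\perp=\mathfrak p$. This contradicts $j<0$. ∎

**Proof of the Corollary.** By Theorems A and B, it suffices to show $\mathrm{AV}(M)\cap\bar{\mathfrak n}\subset\{0\}$. In case 1, this intersection lies in $\mathfrak k^\perp\cap\bar{\mathfrak p}^\perp=0$.

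In case 2, let $\mathbb O\ne\{0\}$ be a nilpotent orbit. The symplectic form of $T^*X$ restricts on $\mu^{-1}(\mathbb O)$ to the pullback of the form of $\mathbb O$. Both $\mathrm{AV}(M)$ and $\bar{\mathfrak n}$ lie in images of Lagrangian subvarieties under $\mu$. So each meets $\mathbb O$ in dimension at most $\frac12\dim\mathbb O$. By Kleiman's transversality theorem, $\mathrm{AV}(M)\cap\operatorname{Ad}(g)\bar{\mathfrak n}\cap\mathbb O$ is finite for general $g$. It is also conic, so it is empty. There are only finitely many orbits $\mathbb O$. ∎

**Example.** Let $\mathfrak g=\mathfrak{sl}_2$, let $0\ne f\in\bar{\mathfrak n}$, and put $M=U/U(f-1)$. This module is holonomic and finitely generated over $U(\bar{\mathfrak p})$, and $\mathrm{AV}(M)=\bar{\mathfrak n}$. Since $f-1$ is invertible in $\widehat U$, we have $\mathsf SM=J(M)=0$. So regularity is needed for the converse in Theorem B(3). The example also shows that the hypothesis of Theorem C cannot be weakened to finite generation over $V_0A$.

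## 5. Interpolating between two filtrations

Let $A$ be a quantization with a weight grading for which each $F_iA$ is graded. In this section the grading need not come from an element $h$. Fix a presentation $M=A^r/I$.

Write a nonzero $p\in A^r$ as a sum of nonzero weight components $p_j$. Let $i_j$ be the order of $p_j$ and $\sigma(p_j)\in R^r$ its symbol. We define the following initial forms.

- For real $s\ge0$, $\mathrm{in}_s(p)$ is the sum of the $\sigma(p_j)$ for which $i_j+sj$ is maximal.
- $\mathrm{in}_{s+}(p)$ and $\mathrm{in}_{s-}(p)$ are the summands of $\mathrm{in}_s(p)$ of largest and smallest weight.
- $\mathrm{in}_\infty(p)=\mathrm{in}_{\infty-}(p)$ is $\sigma(p_j)$ for the largest $j$.

For any of these subscripts $*$, let $\mathrm{in}_*(I)$ be the span of the initial forms of elements of $I$. It is an $R$-submodule. Put
$$N_*=R^r/\mathrm{in}_*(I),\qquad Z_*=\operatorname{Supp}N_* .$$
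For finite $s$, the module $N_s$ is the associated graded of $M$ for the filtration by order $+\,s\cdot$weight. At the ends, $N_0=\operatorname{gr}^FM$ and $N_\infty=\operatorname{gr}^F\operatorname{gr}^VM$. For irrational $s$ we have $N_{s-}=N_s=N_{s+}$.

**Lemma 5.1.** *We have $N_{s'}=N_{s+}$ for $s'$ slightly larger than $s$, and $N_{s'}=N_{s-}$ for $s'$ slightly smaller than $s$. For $s=\infty$, the latter means all sufficiently large $s'$.*

*Proof.* The space $K_*=\bigoplus_n\mathrm{in}_*(I\cap F_nA^r)u^n$ is a finitely generated graded module over the Noetherian ring $\bigoplus_nR_{\le n}u^n\cong R[u]$. Its $n$-th component has dimension $\dim(I\cap F_nA^r)$, whatever $*$ is.

Choose finitely many generators $\mathrm{in}_{s\pm}(p)u^n$ of $K_{s\pm}$. For $s'$ close to $s$ on the appropriate side, $\mathrm{in}_{s'}(p)=\mathrm{in}_{s\pm}(p)$ for each of them. So $K_{s\pm}\subset K_{s'}$, and equality follows by comparing dimensions. Now set $u=1$. ∎

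This gives an induction principle. A property of the $Z_*$ holds throughout an interval starting at $0$ if it holds at $0$, passes from $s$ to $s+$, and passes from $s-$ to $s$. We use three further facts.

**(F1)** The module $\mathrm{in}_{s+}(I)$ is spanned by the highest weight components of elements of $\mathrm{in}_s(I)$, and $\mathrm{in}_{s-}(I)$ by the lowest. So $N_{s\pm}$ is a flat limit of translates of $N_s$ by the torus, and
$$Z_{s\pm}=\lim_{t\to0}\nu(t)^{\mp1}Z_s .$$
If $Z_s$ is torus-stable, then $Z_{s\pm}=Z_s$, with the same multiplicities.

**(F2)** Let $s>0$ be rational and let $Z'$ be an irreducible component of $Z_s$. Then $\lim_{t\to0}\nu(t)Z'\subset Z_{s-}$ is nonempty and has dimension $\dim Z'$. Indeed, the ideal of $Z'$ is homogeneous for degree $+\,s\cdot$weight. For a function homogeneous in this sense, the component of lowest weight is the component of highest degree. So the limit is the asymptotic cone of $Z'$.

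**(F3)** For rational $s>0$, the radical ideal of $Z_s$ is closed under the Poisson bracket, and so is the ideal of each component. This is Gabber's theorem [Ga], in its form for flat deformations over $\mathbb C[\varepsilon]/\varepsilon^2$ of a commutative Noetherian algebra and a finite module. To apply it, let $q$ be a denominator of $s$ and multiply the filtration by $q$. Commutators in the Rees ring are divisible by $\hbar^{qd}$. Reduce the Rees ring and module modulo $\hbar^{2qd}$, and take $\varepsilon=\hbar^{qd}$.

When $Y$ has finitely many leaves, each leaf is locally closed and is stable under dilations and under the torus.

**Lemma 5.2.** *Let $A$ be a quantization with finitely many leaves. Let $N$ be a finitely generated module such that $\dim(\mathrm{AV}(N)\cap L)\le\frac12\dim L$ for every leaf $L$. Then every $\varphi\in\operatorname{End}_A(N)$ is killed by a nonzero polynomial.*

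*Proof.* Choose generators $n_i$ and an integer $e\geq1$ with $\varphi(n_l)\in\sum_i(F_{e-1}A)n_i$ for all $l$. Regard $N$ as a module over $A[z]$, with $z$ acting as $\varphi$. Give $z$ order $e$ and weight $-1$, and give all of $A$ weight $0$. We obtain varieties $Z_*\subset Y\times\mathbb A^1$.

We claim that $Z_s\subset\mathrm{AV}(N)\times\{0\}$ for $0\le s<e$. This holds at $0$ by the choice of $e$. It passes from $s$ to $s+$, since the torus fixes $Y\times\{0\}$.

Suppose it holds at $s-$, where $0<s\le e$ is rational. Let $Z'$ be a component of $Z_s$, with generic point in $L\times\mathbb A^1$. By (F2),
$$\dim Z'\le\dim(\mathrm{AV}(N)\cap\overline L)\le\tfrac12\dim L .$$
If $z$ were nonconstant on $Z'$, then by (F3) the conormal space of $Z'$ in $L\times\mathbb A^1$ at a general point would inject into $T^*L$ as an isotropic subspace. That would force $\dim Z'\ge\frac12\dim L+1$. So $z$ is constant on $Z'$.

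If $s<e$, then $Z'$ is homogeneous for a grading in which $z$ has degree $e-s\ne0$. So the constant is zero. Hence $Z_s$ is torus-stable and equals $Z_{s-}$. This proves the claim.

At $s=e$, we conclude that $z$ takes finitely many values on $Z_e$. So a nonzero polynomial $c(z)$ kills the associated graded of $N$ for the filtration $\sum_i(F_nA)[z]\,n_i$. This filtration vanishes for $n<0$. Hence $c(\varphi)n_i=0$ for all $i$, and $c(\varphi)=0$. ∎

## 6. Proof of Theorem C

**Step 1: Lemma 2.4 applies.** Put $B=A_0/\sum_{j>0}A_{-j}A_j$. We must show that a nonzero polynomial in $h$ vanishes in $B$, so we may assume $B\neq0$.

The reduced spectrum of $\operatorname{gr}B$ is a Poisson subvariety of the fixed locus $Y^\nu$. This locus has finitely many leaves, namely the components of the symplectic manifolds $L^\nu$. As a module over $B\otimes B^{\rm op}$, the algebra $B$ has associated variety in the diagonal, so it satisfies the hypothesis of Lemma 5.2. Multiplication by the central element $h$ is an endomorphism of this module, and Lemma 5.2 gives the polynomial.

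**Step 2: specializability.** Choose a good $F$-filtration on $M$ with $F_{-1}M=0$. The set $Y^-$ is cut out by the bihomogeneous functions of positive degree and weight $\le0$. By the hypothesis and the graded Nakayama lemma, $\operatorname{gr}^FM$ is finitely generated over the part of $R$ of weight $\le0$. Lifting generators, we find $m_1,\dots,m_r\in F_{n_0}M$ with
$$F_nM\subset\sum_i(F_nA\cap V_0A)\,m_i\quad\text{for all }n.\tag{6.1}$$
By Lemma 2.4, $M$ is specializable and the weights of $\mathsf SM$ are bounded above. We use these generators for the presentation in §5.

**Step 3: $Z_s$ is torus-stable for $0<s<\infty$.** Let $x\in A_j$ have order $i$, with $j>0$. By (6.1), $x^km_l$ is a combination of the generators with coefficients of order at most $ki+n_0$ and weights $\le0$. When $ksj>n_0$, this relation shows that $\sigma(x)^k$ kills the $l$-th generator of $N_s$. Therefore $Z_s\subset Y^+$, where $Y^+$ is the zero set of all functions of positive weight.

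Let $\bar h$ be the class of $h$ in degree $d$ of $R$. We have $\{\bar h,f\}=jf$ for $f$ of weight $j$. We claim that $\bar h$ vanishes on $Y^+$.

For $y\in Y^+$, the limit $y_0=\lim_{t\to0}\nu(t)y$ exists and is a fixed point, and $\bar h(y)=\bar h(y_0)$. The Hamiltonian field of $\bar h$ vanishes at $y_0$. So the differential of $\bar h$ vanishes on the tangent space to the leaf through $y_0$. The Euler field of the dilations is tangent to that leaf and multiplies $\bar h$ by $d\neq0$. Hence $\bar h(y_0)=0$, as claimed.

Thus $\bar h$ lies in the ideal of $Z_s$. For rational $s$, (F3) shows that this ideal is stable under $\{\bar h,-\}$, so $Z_s$ is torus-stable. For irrational $s$ this is automatic.

**Step 4: conclusion.** By (F1) and Lemma 5.1, the support of $N_s$ and its multiplicities are constant on $(0,\infty]$ and equal those of $N_{0+}$. By Lemma 2.1(2), the module $N_\infty$ computes $\mathrm{AV}(\mathsf SM)$ and $\mathrm{AC}(\mathsf SM)$. This proves both limit formulas. In particular $\mathsf SM\ne0$, since the limit contains $o$.

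The kernel $M'=\bigcap_kV_kM$ of $M\to\widehat M$ has zero completion, and $\mathrm{AV}(M')\subset\mathrm{AV}(M)$. By what we have just proved, $M'=0$. So $M$ and $\mathsf SM$ are both dense submodules of $\widehat M$. Since $A$ acts continuously, they have the same annihilator.

Finally, apply Lemma 2.3 to $Q=A/\sum_{j<0}A_jA$. It gives
$$M\Big/\sum_{j<0}A_jM\;\cong\;\mathsf SM\Big/\sum_{j<0}A_j\,\mathsf SM .$$
The right side is nonzero, because a weight space of maximal real part survives in it. ∎

## 7. Proof of Theorem D

Suppose $Y$ has symplectic singularities. By Kaledin [Kal, Thm. 2.3], it has finitely many leaves $(L,\omega_L)$. Let $\pi:\widetilde Y\to Y$ be the canonical resolution, and let $\widetilde\omega$ be the extension of the symplectic form to $\widetilde Y$. We need the following fact.

**(K)** If $T$ is smooth and $\phi:T\to\widetilde Y$ satisfies $\pi\phi(T)\subset L$, then $\phi^*\widetilde\omega=(\pi\phi)^*\omega_L$.

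This follows from [Kal, Lemma 2.9 and the proof of Thm. 2.5]. Hamiltonian fields lift to $\widetilde Y$. So when $\pi^{-1}(L)$ is stratified by iterated singular loci, each stratum is smooth over $L$. The cited lemma says that on such a stratum $\widetilde\omega$ is generically pulled back from $L$. Evaluating on lifted Hamiltonian fields identifies it with $\pi^*\omega_L$. Finally, each component of $T$ maps generically into one stratum.

Call a closed subset of $Y$ *isotropic* if it meets every leaf in an isotropic subvariety.

**Lemma 7.1.** *Let $Z\subset Y$ be closed and irreducible, with generic point in the leaf $L$. Suppose $\omega_L$ vanishes on a dense open subset of $Z$. Then $Z$ and $\lim_{t\to0}\nu(t)^{-1}Z$ are isotropic.*

*Proof.* Let $\mathcal Z\subset Y\times\mathbb A^1$ be the closure of $\{(\nu(t)^{-1}z,t):z\in Z,\ t\ne0\}$. The two sets in question are its fibres over $1$ and $0$.

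By resolution of singularities, there is a smooth irreducible variety $T$ with a proper surjection $T\to\mathcal Z$ whose projection to $Y$ lifts to a map $\phi:T\to\widetilde Y$. We may assume that the fibres of $t$ over $0$ and $1$ have smooth irreducible components. Put $\eta=\phi^*\widetilde\omega$.

The torus preserves $\omega_L$. So (K) gives $\eta\wedge dt=0$ on a dense open subset of $T$, and hence everywhere. Let $E$ be a component of the fibre over $c\in\{0,1\}$. Near a general point of $E$, write $t-c=x^m$ for an analytic local coordinate $x$. Then $\eta\wedge dx=0$, so $\eta|_E=0$.

Every irreducible subvariety of $\mathcal Z_c\cap L'$, for any leaf $L'$, is dominated by a smooth locally closed subvariety of some such $E$. By (K), the form $\omega_{L'}$ vanishes on it. ∎

Now let $M$ be holonomic. We show by the induction principle that $Z_s$ is isotropic for every $s\in[0,\infty]$. This holds at $0$ by hypothesis. It passes from $s$ to $s+$ by (F1) and Lemma 7.1.

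Suppose $Z_{s-}$ is isotropic. If $s$ is irrational or infinite, then $Z_s=Z_{s-}$. Otherwise, let $Z'$ be a component of $Z_s$, with generic point in $L$. By (F2),
$$\dim Z'\le\dim(Z_{s-}\cap\overline L)\le\tfrac12\dim L.$$
By (F3), $Z'\cap L$ is coisotropic in $L$, so it is Lagrangian. Lemma 7.1 then shows that $Z'$ is isotropic.

Thus $Z_\infty=\mathrm{AV}(\operatorname{gr}^VM)$ is isotropic. Lemma 5.2, applied to the endomorphism $\theta$ of $\operatorname{gr}^VM$, shows that $M$ is specializable. By Lemma 2.1, the functor $\mathsf S$ is exact and $\mathrm{AV}(\mathsf SM)=Z_\infty$. So $\mathsf SM$ is holonomic. ∎
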